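\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Dx}{{\Delta x}}
\newcommand{\Dt}{{\Delta t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Sharp convergence rates for the Hunter--Saxton equation]{Sharp convergence rates for numerical conservative solutions of the Hunter--Saxton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

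\allowdisplaybreaks

\begin{abstract}
The Godunov-type method of Grunert, Nordli, and Solem for conservative solutions of the Hunter--Saxton equation is shown to converge with order one half for all bounded initial data of finite energy. The error is measured in $L^\infty$ for the wave profile and in $L^2$ for the cumulative energy. The estimate holds through wave breaking, is uniform for all times, and depends on the data only through the total energy. No CFL condition is needed: for an arbitrary time step the error is $\mathcal{O}(\Dx^{1/2}+(\Dx^2/\Dt)^{1/3})$, and a single peakon shows that both terms are sharp.
\end{abstract}

\maketitle

\section{Introduction}
\noindent We consider the Cauchy problem for the Hunter--Saxton (HS) equation
\begin{equation}\label{eq:HS}
u_t+uu_x=\frac12\int_{-\infty}^x u_x^2(t,y)\dd y-\frac14\int_{-\infty}^\infty u_x^2(t,y)\dd y,
\end{equation}
which goes back to the study of orientation waves in nematic liquid crystals \cite{HS}. Its solutions stay continuous, but their slope can tend to $-\infty$ in finite time, and the energy density $u_x^2$ can then turn into a singular measure. This is known as wave breaking. The following solution, one of the test cases in \cite{GNS}, will also provide our lower bounds.

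\begin{example}[A breaking peakon]\label{ex:peakon}
Let $a(t)=t-\frac18t^2$ and $b(t)=1+\frac18t^2$, so that $b(t)-a(t)=(1-\frac12t)^2$. For $t\neq2$ let $F(t,\cdot)$ be the continuous function which equals $0$ to the left of $a(t)$, equals $1$ to the right of $b(t)$, and is linear in between. Then
\begin{equation}\label{eq:peakon}
u(t,x)=\frac12-\Big(1-\frac t2\Big)\Big(F(t,x)-\frac12\Big)
\end{equation}
solves \eqref{eq:HS}, and $F_x=u_x^2$. As $t\to2$, the profile $u$ becomes constant and all the energy collects at $x=\frac32$.
\end{example}

A conservative solution keeps the concentrated energy and releases it again. It is described by $u$ together with the cumulative energy $F(t,x)=\mu(t,(-\infty,x))$, where $\mu(t)$ is a positive measure of constant mass $F_\infty$. The pair satisfies
\begin{subequations}\label{eq:sys}
\begin{align}
u_t+uu_x&=\frac12F-\frac14F_\infty,\\
\mu_t+(u\mu)_x&=0.
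\end{align}
\end{subequations}
The HS equation corresponds to $\mathrm{d}\mu_{ac}=u_x^2\dd x$, while the weaker condition $\mathrm{d}\mu\geq u_x^2\dd x$ also covers the two-component HS system. The semigroup of conservative solutions was constructed in \cite{BHR} for the equation and in \cite{N} for the system. Uniqueness of conservative solutions of the HS equation was proved in \cite{GLW,GH}.

\subsection{Error estimates for the Hunter--Saxton equation}

Convergent difference schemes for dissipative solutions, which discard the concentrated energy, were given in \cite{HKR}. For conservative solutions, Grunert, Nordli, and Solem \cite{GNS} proposed a method that alternates between exact evolution and piecewise linear interpolation on a fixed grid, with $\Dt$ proportional to $\sqrt{\Dx}$. They proved that a subsequence converges to a weak solution of \eqref{eq:sys} when the initial energy has compact support, and that the error is $\mathcal{O}(\sqrt{\Dx})$ as long as the solution is Lipschitz continuous, that is, before wave breaking. Their experiments pointed to one half as the best possible order in general, and they left open whether any rate holds. The later uniqueness theorems are not quantitative and do not answer this.

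Rates that survive wave breaking are known for a different method, introduced in \cite{CGNS}, in which the data are projected only once. For conservative solutions, Christiansen \cite{C} proved that this method has order $\frac14$ for $u$ in $L^\infty$ and order $\frac12$ for $\mu$ in the bounded Lipschitz metric. Lower orders for $\alpha$-dissipative solutions, under a Besov condition on $u_{0,x}$, are obtained in \cite{C,CG}. To our knowledge, $\frac14$ is the best order in $L^\infty$ proved for general conservative solutions by any method, and no rate past wave breaking is known for the method of \cite{GNS}, where a new projection error is made in every step.
\\[1em]
In this paper we determine the rate of the method of \cite{GNS}. With the time step $\Dt=\frac12\sqrt{\Dx/F_\infty}$ used there, we prove that
\begin{equation*}
\sup_{t\geq0}\|u(t)-u_\Dx(t)\|_\infty\leq 2.1\sqrt{F_\infty\Dx},\qquad
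\sup_{t\geq0}\|F(t)-F_\Dx(t)\|_2\leq 8.4\,F_\infty\sqrt{\Dx}
\end{equation*}
for all bounded initial data of finite energy. Up to a constant factor, these are the bounds for a single projection. The $L^1$-error of $F_\Dx$ is also of order one half, with a bound that grows linearly in time. The estimates are special cases of Theorem~\ref{thm:main}, which allows any time step. As a by-product, the order $\frac14$ of \cite{C} improves to $\frac12$, uniformly in time; see Theorem~\ref{thm:once}.

Section~\ref{sec:rates} starts by describing solutions as curves in $\R^3$ that move by an affine flow. This is the Lagrangian formulation of \cite{BHR,N}, in which $y_\xi H_\xi-U_\xi^2$ is known to be conserved. We apply the same quadratic form to differences between points on two different curves, and obtain a conserved distance between solutions. The construction is analogous to the Fitzpatrick function of a monotone operator \cite{F}. In Section~\ref{sec:apriori} we bound the distance between the numerical and the exact solution. The grid values are convex combinations of earlier ones, as observed in \cite{GNS}, and we read the weights as a Markov chain, as Delarue and Lagouti\`ere \cite{DL} did for the upwind scheme; see also \cite{DLV,SS}. The main new step is a covariance inequality, Lemma~\ref{lem:cov}, which forces the energy fluctuations of the chain to be concentrated in time. The error estimates follow in Section~\ref{sec:conv}. In Section~\ref{sec:examples} we prove that they are sharp. In particular, the order for the peakon drops to exactly $\frac13$ if $\Dt=\Dx$.

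\section{Convergence rates for numerical conservative solutions}\label{sec:rates}
\noindent We work in the same space of data as \cite{GNS}.

\begin{definition}\label{def:D}
A pair $(u,F)$ belongs to $\D$ if $u$ is bounded and continuous with $u_x\in L^2(\R)$, if $F$ is bounded, nondecreasing, and left continuous with $F(-\infty)=0$, and if
\begin{equation}\label{eq:D}
\int_a^bu_x^2(x)\dd x\leq F(b)-F(a^+)\quad\text{for all }a<b.
\end{equation}
The total energy of the pair is $F_\infty=F(+\infty)$, and its graph is
\begin{equation*}
\Gamma(u,F)=\big\{(x,u(x),\eta)\mid x\in\R,\ F(x)\leq\eta\leq F(x^+)\big\}\subset\R^3.
\end{equation*}
\end{definition}

If $F_\infty=0$, then $u$ is constant and there is nothing to prove, so we assume $F_\infty>0$. The characteristic equations of \eqref{eq:sys} are $\dot x=u$, $\dot u=\frac12\eta-\frac14F_\infty$, $\dot\eta=0$. Their flow is the group of affine maps
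\begin{equation*}
\Phi_t(x,u,\eta)=\Big(x+tu+\frac{t^2}4\Big(\eta-\frac12F_\infty\Big),\ u+\frac t2\Big(\eta-\frac12F_\infty\Big),\ \eta\Big).
\end{equation*}
We write the linear part of $\Phi_t$ as
\begin{equation*}
A_tv=\Big(\ell_t(v),\ v_2+\frac t2v_3,\ v_3\Big),\qquad \ell_t(v)=v_1+tv_2+\frac{t^2}4v_3,
\end{equation*}
and introduce the quadratic form and the convex cone
\begin{equation*}
Q(v)=v_1v_3-v_2^2,\qquad \K=\{v\in\R^3\mid v_1\geq0,\ v_3\geq0,\ Q(v)\geq0\}.
\end{equation*}
A vector $v$ lies in $\K$ if and only if $\ell_t(v)\geq0$ for all $t\in\R$. Since $\ell_s(A_tv)=\ell_{s+t}(v)$, we have $A_t\K=\K$, and a direct calculation gives
\begin{equation}\label{eq:inv}
Q(A_tv)=Q(v).
\end{equation}
By the inequality between the arithmetic and geometric means, the bilinear form of $Q$ satisfies
\begin{equation}\label{eq:B}
B(v,w)=\frac12(v_1w_3+v_3w_1)-v_2w_2\geq0\quad\text{for }v,w\in\K.
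\end{equation}

The graph of a pair in $\D$ is a curve, which we parametrize and order by $\xi=x+\eta\in\R$. By \eqref{eq:D} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cone}
Z'-Z\in\K\quad\text{whenever $Z$ precedes $Z'$ on }\Gamma(u,F).
\end{equation}
In this notation, the conservative solution operator $T_t$ of \cite{BHR,N} is given by
\begin{equation}\label{eq:T}
\Gamma\big(T_t(u,F)\big)=\Phi_t\,\Gamma(u,F),
\end{equation}
and we call $T_t(u_0,F_0)$ the conservative solution with initial data $(u_0,F_0)$.

\begin{remark}
We recall why \eqref{eq:T} defines a weak solution for all data in $\D$. Let $(y,U,H)(t,\xi)$ be the image under $\Phi_t$ of the point of $\Gamma(u_0,F_0)$ with parameter $\xi$. This map is Lipschitz continuous in $\xi$, its increments lie in $\K$, and $y(t,\xi)-\xi$ is bounded in $\xi$. Hence $u(t,y)=U$ and $\mu(t)=y_\#(H_\xi\dd\xi)$ are well defined, and
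\begin{equation*}
(u(t,b)-u(t,a))^2\leq(b-a)\big(F(t,b)-F(t,a^+)\big)\quad\text{for }a<b.
\end{equation*}
Dividing by $b-a$ and summing over partitions gives $u_x(t)\in L^2(\R)$ and \eqref{eq:D}. For a test function $\phi$, the weak form of \eqref{eq:sys} follows by differentiating $\int\phi u\dd x=\int\phi(t,y)Uy_\xi\dd\xi$ and $\int\phi\dd\mu(t)=\int\phi(t,y)H_\xi\dd\xi$ in time and integrating the term $\phi UU_\xi$ by parts.
\end{remark}

We now state the method. Let $\Dx>0$ and $\Dt>0$, and put $x_j=j\Dx$ and $t^n=n\Dt$. For $(u,F)\in\D$, let $(\bar u,\bar F)=\p_\Dx(u,F)$ be the continuous pair that agrees with $(u,F)$ at every $x_j$ and is linear on each cell. Its graph is a polygon inscribed in $\Gamma(u,F)$. The edges lie in $\K$, so $(\bar u,\bar F)\in\D$. The total energy is unchanged, and since $|F-\bar F|\leq F(x_{j+1})-F(x_j)$ on $[x_j,x_{j+1}]$,
\begin{equation}\label{eq:proj}
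\|F-\bar F\|_1\leq F_\infty\Dx.
\end{equation}

\begin{definition}[The method of \cite{GNS}]\label{def:scheme}
Given $(u_0,F_0)\in\D$, let
\begin{equation*}
(U^0,F^0)=\p_\Dx(u_0,F_0),\qquad (U^{n+1},F^{n+1})=\p_\Dx T_\Dt(U^n,F^n).
\end{equation*}
The numerical solution is
\begin{equation*}
(u_\Dx,F_\Dx)(t)=\p_\Dx T_{t-t^n}(U^n,F^n)\quad\text{for }t^n\leq t<t^{n+1}.
\end{equation*}
\end{definition}

\begin{remark}
In \cite{GNS} the time step is bounded by $\frac12\sqrt{\Dx/F_\infty}$, so that no cell collapses during a step. Definition~\ref{def:scheme} makes sense without this restriction, and we do not impose it.
\end{remark}

\subsection{A priori bounds in a conserved distance}\label{sec:apriori}
By \eqref{eq:cone}, the form $Q$ is nonnegative on differences of points of one graph. We compare two graphs by how much this fails for their union.

\begin{definition}\label{def:d}
For a point $P\in\R^3$ and a graph $\Gamma$, let
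\begin{equation*}
e(P,\Gamma)=\sup_{Z\in\Gamma}\big(-Q(P-Z)\big).
\end{equation*}
For two pairs in $\D$ with the same total energy, let
\begin{equation*}
d\big((u,F),(\tilde u,\tilde F)\big)=\sup_{P\in\Gamma(\tilde u,\tilde F)}\sqrt{e\big(P,\Gamma(u,F)\big)}\in[0,\infty].
\end{equation*}
\end{definition}

Note that $e\geq0$, as one sees by taking $Z_1=P_1$.

\begin{proposition}\label{prop:d}
Let $(u,F)$ and $(\tilde u,\tilde F)$ be conservative solutions with the same total energy $F_\infty$. Then $d=d((u,F)(t),(\tilde u,\tilde F)(t))$ does not depend on $t$, and for $t\geq0$,
\begin{subequations}
\begin{align}
\|u(t)-\tilde u(t)\|_\infty&\leq d,\label{eq:du}\\
\|F(t)-\tilde F(t)\|_2&\leq4\sqrt{F_\infty}\,d,\label{eq:dF2}\\
\|F(t)-\tilde F(t)\|_1&\leq\|F(0)-\tilde F(0)\|_1+tF_\infty d.\label{eq:dF1}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:inv} and \eqref{eq:T}. We may assume that $d<\infty$. For points $Z$ and $\tilde Z$ on the two graphs above the same $x$, we have $-Q(Z-\tilde Z)=(u(t,x)-\tilde u(t,x))^2$. This gives \eqref{eq:du}.

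To prove \eqref{eq:dF2}, we drop $t$ from the notation and set $g=|F-\tilde F|$. For $\eta\in(0,F_\infty)$ let
\begin{equation*}
J_\eta=\Big\{x\ \Big|\ g(x)>0,\ \big|\eta-\tfrac12\big(F(x)+\tilde F(x)\big)\big|\leq\tfrac14g(x)\Big\}.
\end{equation*}
A given $x$ lies in $J_\eta$ for a set of $\eta$ of measure $\frac12g(x)$, so
\begin{equation}\label{eq:fubini}
\int_\R g^2\dd x=2\int_0^{F_\infty}\int_{J_\eta}g\dd x\dd\eta.
\end{equation}
Let $x<x'$ be points of $J_\eta$. By symmetry we may assume $F(x)>\tilde F(x)$, and then $F(x)\geq\eta+\frac14g(x)$. Thus $F(x')>\eta$, which forces $\tilde F(x')\leq\eta-\frac14g(x')$. Using the points $(x,u(x),F(x))$ and $(x',\tilde u(x'),\tilde F(x'))$ in Definition~\ref{def:d}, we get
\begin{equation*}
d^2\geq(x'-x)\big(F(x)-\tilde F(x')\big)\geq\frac14(x'-x)\big(g(x)+g(x')\big).
\end{equation*}
Hence, for every $x\in J_\eta$, the whole set $J_\eta$ lies within distance $4d^2/g(x)$ of $x$, and so $g(x)|J_\eta|\leq8d^2$. It follows that $\int_{J_\eta}g\dd x\leq8d^2$, and \eqref{eq:fubini} yields \eqref{eq:dF2}.

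For \eqref{eq:dF1} we use the energy as independent variable, as in \cite{CGH}. For all but countably many $\eta\in(0,F_\infty)$, each of the two initial graphs has exactly one point with third coordinate $\eta$. Denote these points by $(X(\eta),U(\eta),\eta)$ and $(\tilde X(\eta),\tilde U(\eta),\eta)$. Definition~\ref{def:d} gives $|U-\tilde U|\leq d$. Computing the area between the graphs of $F(t)$ and $\tilde F(t)$ by horizontal slices, we find
\begin{equation}\label{eq:slices}
\|F(t)-\tilde F(t)\|_1=\int_0^{F_\infty}\big|X-\tilde X+t(U-\tilde U)\big|\dd\eta,
\end{equation}
and \eqref{eq:dF1} follows.
\end{proof}

\begin{remark}
In fact $d=\sup_{t\in\R}\|u(t)-\tilde u(t)\|_\infty$. Indeed, if $v$ is the difference of two points on the initial graphs and $Q(v)<0$, then $t\mapsto\ell_t(v)$ has a real zero. At that time the two points lie above the same $x$, and $-Q(v)=(u(t,x)-\tilde u(t,x))^2$.
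\end{remark}

Adding up the errors of the individual projections in this distance would give the bound $n\sqrt{F_\infty\Dx}$ after $n$ projections, which does not tend to zero when $n$ is of size $\Dx^{-1/2}$. Instead we write each numerical grid value as an average of points on the exact graph. The next lemma collects what we need about such averages.

\begin{lemma}[Covariance inequality]\label{lem:cov}
Let $\Gamma$ be the graph of a pair in $\D$, and let $Z$ be a random point of $\Gamma$ taking finitely many values. Put
\begin{equation}\label{eq:SY}
P=\E Z,\qquad S=\E\,Q(Z-P),\qquad Y=\E\big[(Z_3-P_3)(Z-P)\big]\in\R^3.
\end{equation}
Then
\begin{equation*}
e(P,\Gamma)\leq S,\qquad Y_3\leq\frac14F_\infty^2,\qquad Q(Y)\leq\frac14F_\infty^2S.
\end{equation*}
\end{lemma}

\begin{proof}
For every fixed $Z'\in\Gamma$, \eqref{eq:cone} gives $0\leq\E\,Q(Z-Z')=S+Q(P-Z')$. This is the first inequality. The second holds because $Y_3$ is the variance of $Z_3\in[0,F_\infty]$.

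For the third, list the values of $Z$ in their order along $\Gamma$ as $z^0,\dots,z^r$, and let $v^i=z^i-z^{i-1}\in\K$. Let $\chi_i$ be the indicator of the event $Z\in\{z^i,\dots,z^r\}$, and let $p_i=\E\chi_i$. Then $Z-P=\sum_{i=1}^r(\chi_i-p_i)v^i$. The covariance of $\chi_i$ and $\chi_j$ is
\begin{equation*}
c_{ij}=c_{ji}=(1-p_i)p_j\geq0\quad\text{for }i\leq j,
\end{equation*}
and therefore
\begin{equation*}
S=\sum_{i,j}c_{ij}B(v^i,v^j),\qquad Y=\sum_i\gamma_iv^i,\qquad \gamma_i=\E\big[\chi_i(Z_3-P_3)\big]=\sum_jc_{ij}v^j_3\geq0.
\end{equation*}
Since $0\leq Z_3\leq F_\infty$, we have the two bounds
\begin{equation*}
\gamma_i=\E\big[(1-\chi_i)(P_3-Z_3)\big]\leq(1-p_i)P_3,\qquad \gamma_j\leq p_j(F_\infty-P_3).
\end{equation*}
For $i\leq j$ their product gives $\gamma_i\gamma_j\leq P_3(F_\infty-P_3)c_{ij}\leq\frac14F_\infty^2c_{ij}$, and by symmetry this holds for all $i$ and $j$. As $B(v^i,v^j)\geq0$ by \eqref{eq:B},
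\begin{equation*}
Q(Y)=\sum_{i,j}\gamma_i\gamma_jB(v^i,v^j)\leq\frac14F_\infty^2S.\qedhere
\end{equation*}
\end{proof}

Next we construct the random point that belongs to a grid value, and split $Y$ into contributions from the individual time steps. The numerical viscosity of the method enters through the nondecreasing function
\begin{equation}\label{eq:nu}
\nu(t)=\min\Big\{\frac{\Dx^2}{\Dt},\ \big(4\|u_0\|_\infty+F_\infty t\big)\Dx\Big\}.
\end{equation}

\begin{lemma}\label{lem:chain}
Let $t^n\leq t<t^{n+1}$, let $i\in\Z$, and put
\begin{equation*}
P=\Phi_{-t}\big(x_i,u_\Dx(t,x_i),F_\Dx(t,x_i)\big),\qquad\sigma^2=\frac14\nu(t)\Dt.
\end{equation*}
There is a random point $Z$ of $\Gamma(u_0,F_0)$ with finitely many values and mean $P$, and there are vectors $Y^0,\dots,Y^n\in\K$, such that the quantities in \eqref{eq:SY} satisfy
\begin{equation*}
Y=\sum_{k=0}^nY^k,\qquad S\leq\sum_{k=0}^n\ell_{t^k}(Y^k),\qquad \ell_{t^k}(Y^k)\leq\sigma\sqrt{Y^k_3}.
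\end{equation*}
\end{lemma}

\begin{proof}
Transport all grid values back to time zero by setting
\begin{equation*}
N^k_j=\Phi_{-t^k}\big(x_j,U^k(x_j),F^k(x_j)\big),\qquad0\leq k\leq n,\quad j\in\Z.
\end{equation*}
We call these points the nodes of level $k$, and we regard $P$ as the only node of level $n+1$. The nodes of level $0$ lie on $\Gamma(u_0,F_0)$. By \eqref{eq:T} and Definition~\ref{def:scheme}, each node of level $k+1$ lies on the polygon $\Phi_{-t^k}\Gamma(U^k,F^k)$. For each such node we fix a representation
\begin{equation}\label{eq:convex}
(1-\theta)N^k_j+\theta N^k_{j+1},\qquad0\leq\theta\leq1.
\end{equation}
By \eqref{eq:inv} and \eqref{eq:cone}, the edge $w=N^k_{j+1}-N^k_j$ satisfies
\begin{equation}\label{eq:edge}
w\in\K,\qquad\ell_{t^k}(w)=\Dx,\qquad Q(w)=Q(A_{t^k}w)\leq\Dx\,w_3.
\end{equation}

The point $x_j+\theta\Dx$ is the foot, at time $t^k$, of a characteristic that reaches a grid point within time $\Dt$. The speed of this characteristic is at most $\|u_0\|_\infty+\frac14F_\infty t$, because $|\dot u|\leq\frac14F_\infty$ along characteristics and interpolation does not increase $\|u\|_\infty$. Hence $\min\{\theta,1-\theta\}\Dx\leq(\|u_0\|_\infty+\frac14F_\infty t)\Dt$. Together with $\theta(1-\theta)\leq\frac14$, this gives
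\begin{equation}\label{eq:variance}
\theta(1-\theta)\Dx^2\leq\sigma^2.
\end{equation}

Define a Markov chain $Z^{n+1},Z^n,\dots,Z^0$ as follows. Let $Z^{n+1}=P$. If $Z^{k+1}$ is the node \eqref{eq:convex}, let $Z^k=N^k_j$ with probability $1-\theta$ and $Z^k=N^k_{j+1}$ with probability $\theta$. Write $\theta_k$ and $w^k$ for the weight and the edge used in this step; both are functions of $Z^{k+1}$. Given $Z^{n+1},\dots,Z^{k+1}$, the increment $Z^k-Z^{k+1}$ equals $w^k$ times a scalar with mean zero and variance $\theta_k(1-\theta_k)$. Thus $Z=Z^0$ has mean $P$, and the components of different increments are uncorrelated. It follows that
\begin{equation*}
S=\sum_{k=0}^n\E\big[\theta_k(1-\theta_k)Q(w^k)\big],\qquad Y=\sum_{k=0}^nY^k,\qquad Y^k=\E\big[\theta_k(1-\theta_k)w^k_3\,w^k\big].
\end{equation*}
Each $Y^k$ lies in the convex cone $\K$. By \eqref{eq:edge},
\begin{equation*}
\E\big[\theta_k(1-\theta_k)Q(w^k)\big]\leq\E\big[\theta_k(1-\theta_k)\Dx\,w^k_3\big]=\ell_{t^k}(Y^k),
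\end{equation*}
which proves the bound on $S$. Finally, the Cauchy--Schwarz inequality and \eqref{eq:variance} give
\begin{equation*}
\ell_{t^k}(Y^k)^2\leq\E\big[\theta_k(1-\theta_k)\Dx^2\big]\,\E\big[\theta_k(1-\theta_k)(w^k_3)^2\big]\leq\sigma^2Y^k_3.\qedhere
\end{equation*}
\end{proof}

The two lemmas combine to a bound that does not involve the number of time steps.

\begin{proposition}\label{prop:main}
Let $(u,F)$ be the conservative solution with initial data $(u_0,F_0)\in\D$. Then, for all $t\geq0$,
\begin{equation*}
d\big((u,F)(t),(u_\Dx,F_\Dx)(t)\big)^2\leq F_\infty\Dx+\big(\pi F_\infty\nu(t)\big)^{2/3}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\Gamma_0=\Gamma(u_0,F_0)$. By \eqref{eq:inv} and \eqref{eq:T}, we have to bound $e(\cdot,\Gamma_0)$ on the polygon $\Phi_{-t}\Gamma(u_\Dx(t),F_\Dx(t))$. Consider first a vertex $P$. With the notation of Lemma~\ref{lem:chain}, put
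\begin{equation*}
I=\sum_{k=0}^n\ell_{t^k}(Y^k),\qquad V_k=Y^k_3,\qquad V=\sum_{k=0}^nV_k=Y_3.
\end{equation*}
Lemmas~\ref{lem:cov} and~\ref{lem:chain} state that
\begin{equation}\label{eq:summary}
e(P,\Gamma_0)\leq I\leq\sigma\sum_{k=0}^n\sqrt{V_k},\qquad V\leq\frac14F_\infty^2,\qquad Q(Y)\leq\frac14F_\infty^2I.
\end{equation}
We claim that
\begin{equation}\label{eq:I}
I\leq\frac{F_\infty\Dx}{\sqrt8}+\big(\pi F_\infty\nu(t)\big)^{2/3}.
\end{equation}
We may assume that $I>0$, and hence that $V>0$.

We first show that the $V_k$ are concentrated around the time $s=-2Y_2/V$, which is chosen so that $\ell_s(Y)=Q(Y)/V$. For $v\in\K$,
\begin{equation*}
\frac18(t^k-s)^2v_3=\ell_{t^k}(v)+\ell_s(v)-2\ell_{(t^k+s)/2}(v)\leq\ell_{t^k}(v)+\ell_s(v).
\end{equation*}
Taking $v=Y^k$, summing over $k$, and using \eqref{eq:summary}, we obtain
\begin{equation}\label{eq:moment}
\sum_{k=0}^n(t^k-s)^2V_k\leq\frac{8\big(VI+Q(Y)\big)}V\leq\frac{4F_\infty^2I}V=\lambda^2V,\qquad\lambda=\frac{2F_\infty\sqrt I}V.
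\end{equation}

We now argue as in Hardy's proof \cite{H} of Carlson's inequality. The function $r\mapsto(\lambda^2+(r-s)^2)^{-1}$ increases up to $r=s$ and decreases afterwards. Its sum over the points $t^k$ is therefore at most its maximum plus $\Dt^{-1}$ times its integral. By \eqref{eq:summary}, the Cauchy--Schwarz inequality, and \eqref{eq:moment},
\begin{align*}
I^2&\leq\sigma^2\bigg(\sum_{k=0}^n\frac1{\lambda^2+(t^k-s)^2}\bigg)\bigg(\sum_{k=0}^n\big(\lambda^2+(t^k-s)^2\big)V_k\bigg)\\
&\leq\sigma^2\Big(\frac1{\lambda^2}+\frac\pi{\lambda\Dt}\Big)2\lambda^2V
=2\sigma^2V+\frac{4\pi\sigma^2}{\Dt}F_\infty\sqrt I\\
&\leq\frac18F_\infty^2\Dx^2+\pi F_\infty\nu(t)\sqrt I.
\end{align*}
In the last step we used $4\sigma^2=\nu(t)\Dt\leq\Dx^2$. If $c_1$ and $c_2$ denote the two terms on the right of \eqref{eq:I}, this reads $I\leq c_1^2/I+c_2^{3/2}/\sqrt I$. That is impossible for $I>c_1+c_2$, so \eqref{eq:I} holds.

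It remains to consider a point between two neighbouring vertices $P$ and $P'$. For $\theta\in[0,1]$ and $Z\in\Gamma_0$,
\begin{equation*}
Q\big((1-\theta)P+\theta P'-Z\big)=(1-\theta)Q(P-Z)+\theta Q(P'-Z)-\theta(1-\theta)Q(P'-P),
\end{equation*}
and $Q(P'-P)\leq F_\infty\Dx$ as in \eqref{eq:edge}. Thus $e(\cdot,\Gamma_0)\leq c_1+c_2+\frac14F_\infty\Dx$ on the whole polygon. Since $\frac1{\sqrt8}+\frac14<1$, the proof is complete.
\end{proof}

\subsection{Convergence rates of the numerical solutions}\label{sec:conv}
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $(u_0,F_0)\in\D$, and let $\Dx>0$ and $\Dt>0$ be arbitrary. Let $(u,F)$ be the conservative solution and $(u_\Dx,F_\Dx)$ the numerical solution from Definition~\ref{def:scheme}. With $\nu$ as in \eqref{eq:nu}, put
\begin{equation*}
\delta(t)=\Big(F_\infty\Dx+\big(\pi F_\infty\nu(t)\big)^{2/3}\Big)^{1/2}\leq\sqrt{F_\infty\Dx}+\Big(\pi F_\infty\frac{\Dx^2}{\Dt}\Big)^{1/3}.
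\end{equation*}
Then, for all $t\geq0$,
\begin{subequations}
\begin{align}
\|u(t)-u_\Dx(t)\|_\infty&\leq\delta(t),\label{eq:mainu}\\
\|F(t)-F_\Dx(t)\|_2&\leq4\sqrt{F_\infty}\,\delta(t),\label{eq:mainF2}\\
\|F(t)-F_\Dx(t)\|_1&\leq F_\infty\Big(t\,\delta(t)+t\frac{\Dx}{\Dt}+2\Dx\Big).\label{eq:mainF1}
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
Estimates \eqref{eq:mainu} and \eqref{eq:mainF2} follow from Proposition~\ref{prop:main} together with \eqref{eq:du} and \eqref{eq:dF2}. For \eqref{eq:mainF1}, let $t^n\leq t<t^{n+1}$. At each time $t^k\leq t$, the distance between the exact solution and $(U^k,F^k)$ is at most $\delta(t^k)\leq\delta(t)$. By \eqref{eq:dF1}, the evolution steps, whose lengths add up to $t$, increase the $L^1$-error by at most $tF_\infty\delta(t)$ in total. There are $n+2\leq t/\Dt+2$ projections, and by \eqref{eq:proj} each adds at most $F_\infty\Dx$.
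\end{proof}

The time step used in \cite{GNS} is the case of equality, with $\alpha=1$, in the following statement.

\begin{corollary}[Order one half]\label{cor:half}
Assume that $\Dt\geq\frac\alpha2\sqrt{\Dx/F_\infty}$ for some $\alpha>0$, and let $C_\alpha=(1+(2\pi/\alpha)^{2/3})^{1/2}$, so that $C_1<2.1$. Then, for all $(u_0,F_0)\in\D$ and all $t\geq0$,
\begin{align*}
\|u(t)-u_\Dx(t)\|_\infty&\leq C_\alpha\sqrt{F_\infty\Dx},\\
\|F(t)-F_\Dx(t)\|_2&\leq4C_\alpha F_\infty\sqrt{\Dx},\\
\|F(t)-F_\Dx(t)\|_1&\leq\Big(C_\alpha+\frac2\alpha\Big)F_\infty^{3/2}\,t\sqrt{\Dx}+2F_\infty\Dx.
\end{align*}
\end{corollary}

\begin{proof}
The assumption gives $\Dx/\Dt\leq\frac2\alpha\sqrt{F_\infty\Dx}$. Hence $\pi F_\infty\nu(t)\leq\frac{2\pi}\alpha(F_\infty\Dx)^{3/2}$ and $\delta(t)\leq C_\alpha\sqrt{F_\infty\Dx}$.
\end{proof}

\begin{remark}
In particular, the whole family of numerical solutions converges in the norms used in \cite{GNS}, with no assumption on the support of the energy. The estimate in \cite{GNS} for Lipschitz solutions also controls $F-F_\Dx$ in $L^\infty$. That cannot persist at wave breaking, since $F(t)$ may jump while $F_\Dx(t)$ is continuous.
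\end{remark}

\begin{remark}
By the second entry in \eqref{eq:nu}, the errors in \eqref{eq:mainu} and \eqref{eq:mainF2} are $\mathcal{O}(\Dx^{1/3})$ on bounded time intervals, however small the time step is.
\end{remark}

We end this section with the method of \cite{CGNS}. In the conservative case it applies $T_t$ to a projection of the initial data. This projection, \cite[Definition~3.2]{CGNS}, takes values in $\D$ and leaves $u_0$ and $F_0$ unchanged at the points $x_{2j}$. The next theorem, with $h=2\Dx$, therefore raises the order $\frac14$ proved in \cite{C} to $\frac12$.

\begin{theorem}\label{thm:once}
Let $h>0$, and let $(u,F)$ and $(\tilde u,\tilde F)$ be conservative solutions whose initial data belong to $\D$ and agree at every point of $h\Z$. Then
\begin{equation*}
\sup_{t\geq0}\|u(t)-\tilde u(t)\|_\infty\leq\sqrt{F_\infty h},\qquad\sup_{t\geq0}\|F(t)-\tilde F(t)\|_2\leq4F_\infty\sqrt h.
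\end{equation*}
\end{theorem}

\begin{proof}
The total energies agree, so by Proposition~\ref{prop:d} it suffices to show that $-Q(w)\leq F_\infty h$ whenever $w=Z-\tilde Z$, with $Z$ and $\tilde Z$ on the respective initial graphs. The common points $N_j=(jh,u(0,jh),F(0,jh))$ divide both graphs into arcs. If some $N_j$ lies between $Z$ and $\tilde Z$, then $w\in\K$ or $-w\in\K$ by \eqref{eq:cone}, and $Q(w)\geq0$. Otherwise both points lie between $N_j$ and $N_{j+1}$ for some $j$. With $v=N_{j+1}-N_j$,
\begin{equation*}
v+w=(N_{j+1}-\tilde Z)+(Z-N_j)\in\K,\qquad v-w=(N_{j+1}-Z)+(\tilde Z-N_j)\in\K.
\end{equation*}
Hence $0\leq Q(v+w)+Q(v-w)=2Q(v)+2Q(w)$, and $-Q(w)\leq Q(v)\leq F_\infty h$.
\end{proof}

\section{Examples showing sharpness}\label{sec:examples}
\noindent We now bound the error from below. The first example shows that neither term in $\delta$ can be improved, even for fixed Lipschitz initial data. The second concerns the growth in time of the $L^1$-error.

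\begin{example}[The peakon]\label{ex:lower}
Let $(u,F)$ be the solution in Example~\ref{ex:peakon}, let $\Dx\leq1$, and put
\begin{equation*}
\mathcal{E}=\sup_{0\leq t\leq2}\min\big\{\|u(t)-u_\Dx(t)\|_\infty,\ \|F(t)-F_\Dx(t)\|_2\big\}.
\end{equation*}
Then
\begin{subequations}
\begin{align}
\mathcal{E}&\geq\frac18\sqrt{\Dx}&&\text{for every }\Dt>0,\label{eq:low1}\\
\mathcal{E}&\geq\frac1{448}\Big(\frac{\Dx^2}{\Dt}\Big)^{1/3}&&\text{if $\Dt/\Dx$ is an odd integer.}\label{eq:low2}
\end{align}
\end{subequations}
\end{example}

\begin{proof}
Here $F_\infty=1$. The affine relation \eqref{eq:peakon} between $u$ and $F$ is preserved both by the flow and by interpolation. It therefore holds for the numerical solution too, and
\begin{equation}\label{eq:linked}
u-u_\Dx=-\Big(1-\frac t2\Big)(F-F_\Dx).
\end{equation}

We use the following observation twice. Let $G$ be Lipschitz continuous with constant $1/L$, let $t<2$ satisfy $b(t)-a(t)\leq\frac14L$, and put
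\begin{equation*}
J=\big[a(t)-\tfrac18L,a(t)\big]\cup\big[b(t),b(t)+\tfrac18L\big].
\end{equation*}
For $0\leq x\leq\frac18L$, the function $F(t)$ increases by $1$ between $a(t)-x$ and $b(t)+x$, while $G$ increases by at most $\frac12$. Integrating over $x$ gives
\begin{equation}\label{eq:obs}
\int_J|F(t)-G|\dd x\geq\frac L{16},\qquad|J|=\frac L4.
\end{equation}

For \eqref{eq:low1}, take $t=2-\sqrt{\Dx}$, $L=\Dx$, and $G=F_\Dx(t)$. By \eqref{eq:obs}, we have $\|F(t)-F_\Dx(t)\|_2\geq\frac18\sqrt{\Dx}$ and $\|F(t)-F_\Dx(t)\|_\infty\geq\frac14$. The bound for $u$ follows from \eqref{eq:linked}.

For \eqref{eq:low2}, let $\kappa=(\Dx^2/\Dt)^{1/3}\leq1$ and $m=\lfloor\kappa/(14\Dt)\rfloor$. If $m=0$, then $\kappa^4<14\Dx^2$, so $\kappa<2\sqrt{\Dx}$ and \eqref{eq:low1} suffices. Otherwise put $\tau=m\Dt$ and $L=\sqrt m\,\Dx$. Since $L^2=\kappa^3\tau$ and $14^3>48^2$, we have
\begin{equation}\label{eq:tau}
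\frac\kappa{28}\leq\tau\leq\frac\kappa{14},\qquad\tau^2\leq\frac L{48}.
\end{equation}
Choose $n$ with $\tau\leq2-t^n<\tau+\Dt\leq2\tau$. Then $n\geq m$, because $3\tau\leq2$.

We compare the $m$ steps before $t^n$ with a linear scheme. For a piecewise linear function $G$ on the grid, let $MG$ be the interpolant of $G(\cdot-\frac12\Dt)$. Since $\Dt/\Dx$ is odd, each grid value of $MG$ is the mean of two neighbouring grid values of $G$. Thus $M$ does not increase the norm $\|G\|=\Dx\sum_i|G(x_i)|$, which dominates $\|G\|_1$. Moreover, $M^m$ acts on grid values by a shift and a convolution with the weights $2^{-m}\binom mj\leq m^{-1/2}$. The increments of $F^{n-m}$ over the cells are nonnegative and sum to one. Consequently $G=M^mF^{n-m}$ is Lipschitz continuous with constant $1/L$.

On $[t^{n-m},t^n]$ we have $0\leq2-t\leq3\tau$. By \eqref{eq:peakon}, the velocity of every numerical characteristic then differs from $\frac12$ by at most $\frac34\tau$. For $n-m\leq k<n$, the value $F^{k+1}(x_i)$ is therefore attained by $F^k$ within distance $r=\frac34\tau\Dt$ of $x_i-\frac12\Dt$. As $F^k$ is nondecreasing and $\Dx\sum_iF^k_x(x_i+z)=1$ for almost every $z$,
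\begin{equation*}
\|F^{k+1}-MF^k\|\leq\Dx\sum_{i\in\Z}\int_{-r}^rF^k_x\Big(x_i-\frac12\Dt+z\Big)\dd z=2r.
\end{equation*}
Summing over the $m$ steps and using \eqref{eq:tau}, we get $\|F^n-G\|_1\leq\frac32\tau^2\leq\frac1{32}L$.

Since $b(t^n)-a(t^n)\leq\tau^2\leq\frac14L$, we can apply \eqref{eq:obs} at $t=t^n$, and find that $\int_J|F(t^n)-F^n|\dd x\geq\frac1{32}L$. It follows that
\begin{equation*}
\|F(t^n)-F^n\|_2\geq\frac{\sqrt L}{16}\geq\frac\tau{16},\qquad\|F(t^n)-F^n\|_\infty\geq\frac18.
\end{equation*}
By \eqref{eq:linked} and $1-\frac12t^n\geq\frac12\tau$, also $\|u(t^n)-U^n\|_\infty\geq\frac1{16}\tau$. Now \eqref{eq:low2} follows from \eqref{eq:tau}.
\end{proof}

Suppose that $\Dt$ is an odd multiple of $\Dx$ and is comparable to $\Dx^\gamma$, where $\frac12\leq\gamma\leq1$. Theorem~\ref{thm:main} and Example~\ref{ex:lower} then show that the order of convergence for the peakon is exactly $\frac13(2-\gamma)$. Thus the scaling $\Dt\sim\sqrt{\Dx}$, chosen in \cite{GNS} to prevent wave breaking within a step, is also the smallest that guarantees order one half.

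\begin{example}[Energy inside one cell]
Let $F_0$ increase linearly from $0$ to $1$ on $[0,\Dx]$ and be constant on either side. Let
\begin{equation*}
u_0^\pm(x)=\pm\frac{\min\{x,\Dx-x\}}{\sqrt{\Dx}}\quad\text{for }0\leq x\leq\Dx,
\end{equation*}
and $u_0^\pm=0$ elsewhere. Then $F_{0,x}=(u^\pm_{0,x})^2$, and the two pairs $(u_0^\pm,F_0)$ have the same numerical solution. By \eqref{eq:slices}, the exact solutions satisfy
\begin{equation*}
\|F^+(t)-F^-(t)\|_1=2t\sqrt{\Dx}\int_0^1\min\{\eta,1-\eta\}\dd\eta=\frac t2\sqrt{\Dx}.
\end{equation*}
At each time, the $L^1$-error is thus at least $\frac14t\sqrt{\Dx}$ for one of the two. Hence the term $t\sqrt{\Dx}$ in Corollary~\ref{cor:half} cannot be improved in a bound that depends on the data only through $F_\infty$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BHR}
A. Bressan, H. Holden, and X. Raynaud, Lipschitz metric for the Hunter--Saxton equation, J. Math. Pures Appl., 94, 68--92 (2010).

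\bibitem{CGH}
J. A. Carrillo, K. Grunert, and H. Holden, A Lipschitz metric for the Hunter--Saxton equation, Comm. Partial Differential Equations, 44, 309--334 (2019).

\bibitem{C}
T. Christiansen, On the convergence rate of a numerical method for the Hunter--Saxton equation, arXiv:2409.18903 (2024).

\bibitem{CG}
T. Christiansen and K. Grunert, Rate of convergence for numerical $\alpha$-dissipative solutions of the Hunter--Saxton equation, arXiv:2411.07712 (2024).

\bibitem{CGNS}
T. Christiansen, K. Grunert, A. Nordli, and S. Solem, A convergent numerical algorithm for $\alpha$-dissipative solutions of the Hunter--Saxton equation, J. Sci. Comput., 99, 14 (2024).

\bibitem{DL}
F. Delarue and F. Lagouti\`ere, Probabilistic analysis of the upwind scheme for transport equations, Arch. Ration. Mech. Anal., 199, 229--268 (2011).

\bibitem{DLV}
F. Delarue, F. Lagouti\`ere, and N. Vauchelet, Convergence order of upwind type schemes for transport equations with discontinuous coefficients, arXiv:1602.05746 (2016).

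\bibitem{F}
S. Fitzpatrick, Representing monotone operators by convex functions, Proc. Centre Math. Anal. Austral. Nat. Univ., 20, 59--65 (1988).

\bibitem{GLW}
Y. Gao, H. Liu, and T. K. Wong, Regularity structure of conservative solutions to the Hunter--Saxton equation, arXiv:2106.09228 (2021).

\bibitem{GH}
K. Grunert and H. Holden, Uniqueness of conservative solutions for the Hunter--Saxton equation, arXiv:2107.12681 (2021).

\bibitem{GNS}
K. Grunert, A. Nordli, and S. Solem, Numerical conservative solutions of the Hunter--Saxton equation, BIT, 61, 441--471 (2021); arXiv:2005.03882.

\bibitem{H}
G. H. Hardy, A note on two inequalities, J. London Math. Soc., 11, 167--170 (1936).

\bibitem{HKR}
H. Holden, K. H. Karlsen, and N. H. Risebro, Convergent difference schemes for the Hunter--Saxton equation, Math. Comp., 76, 699--744 (2007).

\bibitem{HS}
J. K. Hunter and R. Saxton, Dynamics of director fields, SIAM J. Appl. Math., 51, 1498--1521 (1991).

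\bibitem{N}
A. Nordli, A Lipschitz metric for conservative solutions of the two-component Hunter--Saxton system, Methods Appl. Anal., 23, 215--232 (2016).

\bibitem{SS}
A. Schlichting and C. Seis, Convergence rates for upwind schemes with rough coefficients, arXiv:1606.09156 (2016).

\end{thebibliography}
\end{document}
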